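# A short proof of the classification of Fano threefolds in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *Fano threefolds in positive characteristic IV*, Tanaka completed the classification of smooth Fano threefolds, starting from the known cases of Picard number at most two and of primitive threefolds. We give a much shorter proof from the same starting point. It recovers the full tables, including extremal rays, conic bundles and blow-downs.

## 1. Introduction

A *Fano threefold* is a smooth projective threefold $X$ with $-K_X$ ample. We work over an algebraically closed field of characteristic $p>0$ and put $v(X)=(-K_X)^3$. A *centre* on a Fano threefold $Y$ is a smooth curve $C$ such that $\mathrm{Bl}_CY$ is Fano. We then call $Y$ a *blow-down* of $\mathrm{Bl}_CY$. A Fano threefold with no blow-down is *primitive*.

### Previous work

In characteristic zero the classification is due to Iskovskikh, Shokurov and Mori–Mukai [MM], and Matsuki [Mat] computed the Mori cones. In characteristic $p$, the cases $\rho\le2$ and the primitive case are settled in [T1, T2, AT], after work of Shepherd-Barron, Megyesi and Saito. Tanaka [T4] deduced the full classification from these. To my knowledge his is the only existing proof. The later results on liftability [KT] and deformation families [T5] build on it.

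**Theorem** ([T4, Theorem 1.1]). *Every Fano threefold belongs to exactly one class in the tables of [T4, §7]. For $\rho\ge3$ these classes, with their descriptions and invariants, are those of Tables 1–4 below.*

As in [T4], the theorem does not assert that every class is non-empty.

### What is new

The theorem is Tanaka's, and the contribution here is the proof. We keep Mori and Mukai's induction by blow-ups, and simplify it in three ways.

1. **We need no structure theory of Fano conic bundles.** In [T4, §3] it is shown that their bases are del Pezzo surfaces, that they descend along $(-1)$-curves, and that they are trivial over bases of degree at most $7$. We avoid all of this by listing the centres on each threefold directly. We also need no semi-ampleness theorems, no positivity theorem of Ejiri, no flopping contractions, and no separate treatment of wild conic bundles.
2. **One lemma finds the Mori cones for $\rho=3$.** In [T4, §4.4] this takes 31 propositions. Here a length inequality (Lemma 5) and its two companion statements give all 28 simplicial cones. One further argument gives the other three.
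3. **The higher ranks are short.** Lemma 4 and one construction $T_A(j)$ account for all non-products with $\rho\ge5$. A determinant separates 4-4 from 4-5, whereas [T4] constructs a threefold of class 5-1 for this purpose.

No result of [T4] is used. Lemmas 1–3 are classical tools of Mori, Mukai and Maruyama [Mo, MM, Mar] with counterparts in [T4], and we prove them. Apart from the following inputs, the argument does not depend on the characteristic.

### Inputs

All three are also inputs of [T4].

**(A) Extremal rays** ([Mo, Ko]; see [AT, §§2–3] and [T2, §3]). For a Fano threefold $X$, the group $\mathrm{Pic}\,X$ is free of rank $\rho$ and the cone $\mathrm{NE}(X)$ is polyhedral. Each extremal ray has a contraction, and line bundles trivial on the ray descend. For $\rho\ge2$ the types are:

- $C_1$, $C_2$: a conic bundle over a smooth surface, with or without singular fibres, of length $1$ or $2$. A $C_2$ contraction onto a rational surface is the projectivisation of a vector bundle.
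- $D$: a fibration over a curve.
- $E_1$, $E_2$: the blow-up of a smooth curve or a point in a smooth threefold, of length $1$ or $2$.
- $E_3,E_4,E_5$: the contraction to a point of a quadric or plane $D$ with $-K_X|_D=\mathcal O(1)$, of length $1$.

A conic bundle $f\colon X\to S$ has a discriminant class $\Delta$, with $\Delta\cdot A=-4K_S\cdot A-K_X^2\cdot f^*A$. Either all fibres are singular, or the singular fibres lie exactly over a divisor of class $\Delta$.

**(B) The classification for $\rho\le2$** ([T1, T2] and [AT, Theorem 1.2, Proposition 5.9, §9]). We use the standard numbering. Thus $Q$ is the smooth quadric, $W$ is 2-32, $\mathbb P^2\times\mathbb P^1$ is 2-34, and $V_7=\mathrm{Bl}_P\mathbb P^3$ is 2-35. For $\rho(Y)=2$ we use the following facts in particular.

- The base of an extremal conic bundle is $\mathbb P^2$.
- Type $C_2$ occurs exactly on 2-24, 2-27, 2-31, 2-32, 2-34, 2-35, 2-36, where $v=30,38,46,48,54,56,62$. There $-K_Y=\mu L+2H$, where $L$ is the pull-back of a line, $H$ is the other nef generator, and $\mu$ is the length of the other ray.
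- Types $C$ and $D$ occur together only on 2-2, 2-18 and 2-34. Type $E_2$ occurs only on 2-30 and 2-35.
- If there is no ray of type $C$, then $Y=\mathrm{Bl}_AV$ with $V$ Fano of rank one. If the other ray has type $D$, then $A$ is the complete intersection of two members of some $|\mathcal O_V(k)|$. In that case $A$ is rational only if it is a line in $\mathbb P^3$ or a conic in $Q$.

**(C) Primitive threefolds** [AT, Theorem 1.1]. Those with $\rho\ge3$ have the degrees and descriptions given for 3-1, 3-2, 3-27 and 3-31 in Table 2.

### The tables

Write $\mathbb F_0=\mathbb P^1\times\mathbb P^1$; bidegrees on it are given up to order. On $\mathbb F_1$, let $\gamma$ be the $(-1)$-curve and $h$ the pull-back of a line. Pull-backs are usually omitted from the notation.

The symbol $Y[n]$ denotes a blow-down to $Y$ whose centre has $-K_Y\cdot C=n$. The genus of $C$ is then determined by (1) below. The symbol nF denotes an $E_1$ ray with non-Fano target; its centre is rational with $n=0$. A description "$Z$: …" means the blow-up of $Z$ along the stated smooth, disjoint subvarieties.

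**Table 1: $\rho=3$, with a conic bundle over $\mathbb P^2$.** The third and sixth columns together list all extremal rays. The auxiliary numbers $d,e,e',c$ are defined in §3.1.

| $X$ | $v$ | $Y[n],\ Y'[n']$ | $d;e,e'$ | $c$ | further rays | description |
|---|---|---|---|---|---|---|
| 3-3 | 18 | 2-34[20], 2-34[20] | 4; 4,4 | 1 | $C_1/\mathbb F_0$, $\Delta=(3,3)$ | divisor $(1,1,2)$ in $\mathbb F_0\times\mathbb P^2$ |
| 3-5 | 20 | 2-34[16], nF | 2; 5 | | nF | $\mathbb P^2\times\mathbb P^1$: curve $(2,5)$ embedded by $\mathrm{pr}_1$ |
| 3-7 | 24 | 2-32[12], 2-34[15] | 3; 3,3 | 1 | 2-34[15] | $W$: intersection of two half-anticanonical divisors |
| 3-8 | 24 | 2-24[2], 2-34[14] | 2; 0,4 | 1 | $C_1/\mathbb F_1$, $\Delta=3h$ | divisor $(h,2)$ in $\mathbb F_1\times\mathbb P^2$ |
| 3-9 | 26 | 2-36[20], 2-36[20] | 4; 8,8 | −1 | $E_5$, $E_5$ | 2-36: plane quartic in a section |
| 3-11 | 28 | 2-35[14], 2-34[13] | 3; 4,2 | 1 | 2-25[1] | $V_7$: intersection of two half-anticanonical divisors |
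| 3-12 | 28 | 2-27[4], 2-34[12] | 2; 1,3 | 1 | 2-33[12] | $\mathbb P^3$: line, twisted cubic |
| 3-13 | 30 | 2-32[8], 2-32[8] | 2; 2,2 | 1 | 2-32[8] | $W$: curve $(2,2)$ embedded by both projections |
| 3-14 | 32 | 2-35[12], 2-36[15] | 3; 3,6 | 0 | $E_2$ to 2-28, $E_5$ | $\mathbb P^3$: plane cubic, point off its plane |
| 3-15 | 32 | 2-31[6], 2-34[10] | 2; 2,2 | 1 | 2-29[3] | $Q$: line, conic |
| 3-16 | 34 | 2-32[6], 2-27[1] | 1; 2,0 | 1 | 2-35[10] | $V_7$: strict transform of a twisted cubic through $P$ |
| 3-16 | 34 | 2-32[6], 2-35[10] | 2; 1,3 | 1 | 2-27[1] | the same |
| 3-17 | 36 | 2-34[8], 2-34[8] | 2; 1,1 | 2 | $C_2/\mathbb F_0$ | divisor $(1,1,1)$ in $\mathbb F_0\times\mathbb P^2$ |
| 3-19 | 38 | 2-35[8], 2-35[8] | 2; 2,2 | 1 | $E_2$ to 2-30, twice | $Q$: two non-collinear points |
| 3-20 | 38 | 2-31[3], 2-32[4] | 1; 1,1 | 1 | 2-31[3] | $Q$: two lines |
| 3-21 | 38 | 2-34[7], nF | 1; 2 | | nF | $\mathbb P^2\times\mathbb P^1$: curve $(1,2)$ |
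| 3-22 | 40 | 2-36[10], 2-34[6] | 2; 4,0 | 1 | $E_5$ | $\mathbb P^2\times\mathbb P^1$: conic in $\mathbb P^2\times\{t\}$ |
| 3-23 | 42 | 2-35[6], 2-31[1] | 1; 2,0 | 1 | 2-30[1] | $V_7$: strict transform of a conic through $P$ |
| 3-24 | 42 | 2-32[2], 2-34[5] | 1; 0,1 | 2 | $C_2/\mathbb F_1$ | $W\times_{\mathbb P^2}\mathbb F_1$ |
| 3-26 | 46 | 2-35[4], 2-34[3] | 1; 1,0 | 2 | $E_2$ to 2-33 | $\mathbb P^3$: point, line |
| 3-29 | 50 | 2-36[5], 2-35[2] | 1; 2,0 | 1 | $E_5$ | $V_7$: line in the exceptional plane |

**Table 2: $\rho=3$, with no conic bundle over $\mathbb P^2$.**

| $X$ | $v$ | all extremal rays | description |
|---|---|---|---|
| 3-1 | 12 | three $C_1/\mathbb F_0$, $\Delta=(4,4)$ | split double cover $f$ of $(\mathbb P^1)^3$, $f_*\mathcal O=\mathcal O\oplus\mathcal O(-1,-1,-1)$ |
| 3-2 | 14 | $C_1/\mathbb F_0$, $\Delta=(2,5)$; nF; nF | divisor $2\xi+(2,3)$ in $\mathbb P_{\mathbb F_0}(\mathcal O\oplus\mathcal O(-1,-1)^{\oplus2})$, $\xi$ tautological |
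| 3-4 | 18 | $C_1/\mathbb F_0$, $\Delta=(2,4)$; $C_1/\mathbb F_1$, $\Delta=4h$; 2-18[2] | 2-18: smooth fibre over $\mathbb P^2$ |
| 3-6 | 22 | $C_1/\mathbb F_0$, $\Delta=(2,3)$; 2-25[4]; 2-33[16] | $\mathbb P^3$: line, elliptic quartic |
| 3-10 | 26 | $C_1/\mathbb F_0$, $\Delta=(2,2)$; 2-29[6] twice | $Q$: two conics |
| 3-18 | 36 | 2-29[1]; 2-30[4]; 2-33[8] | $\mathbb P^3$: line, conic |
| 3-25 | 44 | $C_2/\mathbb F_0$; 2-33[4] twice | $\mathbb P^3$: two lines |
| 3-27 | 48 | three $C_2/\mathbb F_0$ | $(\mathbb P^1)^3$ |
| 3-28 | 48 | $C_2/\mathbb F_0$; $C_2/\mathbb F_1$; 2-34[2] | $\mathbb F_1\times\mathbb P^1$ |
| 3-30 | 50 | $C_2/\mathbb F_1$; 2-33[1]; 2-35[2] | $V_7$: strict transform of a line through $P$ |
| 3-31 | 52 | $C_2/\mathbb F_0$; nF; nF | $\mathbb P_{\mathbb F_0}(\mathcal O\oplus\mathcal O(1,1))$ |

Let $\Lambda\subset\mathbb P^3$ be a line, and let $A$ be empty, or a line or conic disjoint from $\Lambda$. Define $T_A(j)$ by blowing up $\Lambda$ and $A$, and then $j$ distinct exceptional fibres over points of $\Lambda$. We will see that $T_{\rm conic}(j)$ is also the blow-up of 2-29 along $j+1$ exceptional fibres.

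**Table 3: $\rho=4$.** We write 27 for 3-27, and so on. An entry "$Y$–$Y'$, $B$" is a conic bundle with discriminant $B$ that factors through $\mathbb P^1$-bundles $Y$ and $Y'$ (a *link*, see Lemma 3). A blow-down to $Y=17,19,21,24,26$ means that $X=Y\times_{\mathbb P^2}\mathbb F_1$.

| $X$ | $v$ | all blow-downs | links over $\mathbb F_0$ | links over $\mathbb F_1$ | description |
|---|---|---|---|---|---|
| 4-1 | 24 | 27[12] | 27–27, (2,2) | | divisor $(1,1,1,1)$ in $(\mathbb P^1)^4$ |
| 4-2 | 28 | 31[12] | 31–31, (2,2) | | 3-31: curve $(2,2)$ in a section |
| 4-3 | 30 | 17[2], 27[8], 28[8] | 17–27, (1,1); 27–28, (1,2) | 28–28, $2h$ | $(\mathbb P^1)^3$: curve $(1,1,2)$ |
| 4-4 | 32 | 18[1], 19[2], 30[8] | | 30–30, $2h$ | $T_{\rm conic}(1)$ |
| 4-5 | 32 | 21[2], 28[7], 31[9] | 28–31, (1,2) | 28–nF, $h$ | $\mathbb P^2\times\mathbb P^1$: curves $(0,1)$, $(1,2)$ |
| 4-6 | 34 | 25[4], 27[6] | 25–27, (1,1) | | $(\mathbb P^1)^3$: curve $(1,1,1)$ |
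| 4-7 | 36 | 24[2], 28[5] | 28–28, (1,1) | 24–28, $h$ | $W$: curves $(1,0)$, $(0,1)$ |
| 4-8 | 38 | 27[4], 31[6] | 27–31, (1,1); 27–nF, (0,1) | | $(\mathbb P^1)^3$: curve $(1,1,0)$ |
| 4-9 | 40 | 25[1], 26[2], 28[3], 30[4] | 25–28, (0,1) | 28–30, $h$ | $T_{\rm line}(1)$ |
| 4-10 | 42 | 27[2], 28[2] | 27–28, (0,1) | | $S_7\times\mathbb P^1$ |
| 4-11 | 44 | 28[1], 31[3] | 28–31, (0,1) | 28–nF, $\gamma$ | $\mathbb F_1\times\mathbb P^1$: $\gamma\times\{t\}$ |
| 4-12 | 46 | 30[1] | | 30–nF, $\gamma$ | $T_\emptyset(2)$ |
| 4-13 | 26 | 27[10], 31[12] | 27–31, (1,3); 27–nF, (1,1) | | $(\mathbb P^1)^3$: curve $(1,1,3)$ |

**Table 4: $\rho\ge5$.** Here and above, $S_d$ is a del Pezzo surface of degree $d$.

| $X$ | $v$ | all blow-downs | description |
|---|---|---|---|
| 5-1 | 28 | 4-4, 4-12 | $T_{\rm conic}(2)$ |
| 5-2 | 36 | 4-9, 4-11, 4-12 | $T_{\rm line}(2)$ |
| 5-3, 6-1, …, 10-1 | $6d$ | $S_{d+1}\times\mathbb P^1$ | $S_d\times\mathbb P^1$, $d=11-\rho$ |

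The "blowups" columns of [T4] are upper bounds obtained by transposing the lists of blow-downs, so they need no separate proof. Two misprints of [T4, §7] are corrected above. The two centres of 3-6 are interchanged there, and the second discriminant of 4-3 is printed as $(1,1)$.

## 2. Five lemmas

Let $X=\mathrm{Bl}_CY$ have exceptional divisor $E$, let $g$ be the genus of $C$, and put $n=-K_Y\cdot C$. For a divisor $M$ on $Y$ we have the standard formulas

$$
\begin{gathered}
v(X)=v(Y)-2n+2g-2,\qquad K_X^2\cdot M=K_Y^2\cdot M-M\cdot C,\\
K_X^2\cdot E=n+2-2g,\qquad -K_X\cdot M\cdot E=M\cdot C,\qquad -K_X\cdot E^2=2g-2.
\end{gathered}\tag{1}
$$

**Lemma 1.** *Let $X$ be Fano. The target of an $E_2$ contraction is Fano. For an $E_1$ contraction $X\to Y$, exactly one of the following holds.*

- *$Y$ is Fano, $n>0$, and $E$ is negative on no other extremal ray.*
- *$n=0$, $C$ is rational, $E\cong\mathbb F_0$, and both rulings of $E$ span rays of type* nF.

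*Proof.* The pull-back of $-K_Y$ is $-K_X+E$ or $-K_X+2E$. If $E$ is non-negative on all other rays, then $-K_Y$ is positive on their images. These generate $\mathrm{NE}(Y)$, so $-K_Y$ is ample.

Otherwise $E$ is the exceptional divisor of two rays. Neither contracts $E$ to a point, so both have type $E_1$. A fibre of the second dominates $C$ and has degree $1-1=0$ against $-K_X+E$. Hence $n=0$, $C$ is rational, and the doubly ruled surface $E$ is $\mathbb F_0$. The situation is symmetric in the two rays. ∎

Call a curve of anticanonical degree $1$ a *unit curve*.

**Lemma 2.** *Let $C$ be a centre on $Y$.*

(a) *$C$ meets no unit curve other than itself. It meets any other smooth curve of anticanonical degree $2$ in a scheme of length at most $1$.*

(b) *Let $D$ be the exceptional divisor of a ray of $Y$.*

- *In type $E_1$, the curve $C$ is a fibre of $D$ or is disjoint from $D$.*
- *In types $E_3,E_4,E_5$ and* nF*, it is disjoint from $D$.*
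- *In type $E_2$, either $C$ is a line in $D$, or $C\not\subset D$ and $D\cdot C\le1$.*

*In particular $D\cdot C\le0$ if the ray has length one.*

(c) *If $Y\to S$ is a conic bundle, then either $C$ is a smooth fibre, or $C$ embeds in $S$ and meets no singular fibre.*

*Proof.* (a) The strict transform of a curve $\Gamma\ne C$ has anticanonical degree $-K_Y\cdot\Gamma-E\cdot\tilde\Gamma$, which must be positive.

(b) If the length is one, $D$ is covered by unit curves. In types $E_3,E_4,E_5$ and nF, each of them meets another. In type $E_2$, the lines of $D$ have degree $2$, and every length-two subscheme of $D$ lies on a line. Now apply (a).

(c) The components of singular fibres are unit curves, and smooth fibres have degree $2$. So (a) proves the claim, unless $C$ is the support of a double line. In that case the ideal of $C$ in the double line is a quotient $\mathcal O_C(-1)$ of the conormal bundle of $C$. It defines a section $s$ of $E\to C$ with $E\cdot s=1$. Then $-K_X\cdot s=0$, a contradiction. ∎

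**Lemma 3 (four moves).** *Let $C$ be a centre on $Y$, let $X=\mathrm{Bl}_CY$, and let $\pi\colon Y\to Z$ be an extremal contraction. In each of the following cases, $X\to Z$ factors through a second extremal contraction of $X$.*

**(M1)** *Suppose $\pi$ is a $\mathbb P^1$-bundle $\mathbb P(\mathcal V)\to Z$ and $B=\pi(C)$ is a curve. Then $X=\mathrm{Bl}_{C'}Y'$ for a second $\mathbb P^1$-bundle $Y'\to Z$, with $C'\cong B$. The map $X\to Z$ is a conic bundle with discriminant $B$, and*

$$
2K_X=K_Y+K_{Y'}+B,\qquad n+n'=B^2-2K_Z\cdot B,\qquad v(Y')=v(Y)+2(n'-n).\tag{2}
$$

*Moreover $X$ is a divisor in $Y\times_ZY'$ of class $\frac12(B-K_Y-K_{Y'})+K_Z$. We call this a* link *with* ends *$Y$ and $Y'$.*

**(M2)** *If $C$ is a smooth fibre of a conic bundle $\pi$, then $X=Y\times_Z\mathrm{Bl}_{\pi(C)}Z$ is a conic bundle over $\mathrm{Bl}_{\pi(C)}Z$.*

**(M3)** *If $\pi$ is birational and $C$ misses its exceptional divisor, then $X\to\mathrm{Bl}_CZ$ has the same type as $\pi$. If $Z$ is a Fano threefold, so is $\mathrm{Bl}_CZ$.*

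**(M4)** *Let $P$ be a point of a smooth curve $A$ in a smooth threefold $Z$, and let $F\subset\mathrm{Bl}_AZ$ be the fibre over $P$. Then $\mathrm{Bl}_F\mathrm{Bl}_AZ=\mathrm{Bl}_{\tilde A}\mathrm{Bl}_PZ$. This applies if $\pi$ has type $E_1$ and $C$ is a fibre, or if $\pi$ has type $E_2$ and $D\cdot C=1$.*

*Proof.* (M1) By Lemma 2(c), $C$ is given by an exact sequence $0\to\mathcal N\to\mathcal V|_B\to\mathcal Q\to0$. Let $\mathcal V'=\ker(\mathcal V\to\mathcal Q)$ and $Y'=\mathbb P(\mathcal V')$. Let $C'$ be given by the quotient $\mathcal V'|_B\to\mathcal N$.

Locally $B=\{t=0\}$, $\mathcal V=\langle x_1,x_2\rangle$ and $\mathcal V'=\langle y_1,y_2\rangle$, with $y_1\mapsto tx_1$ and $y_2\mapsto x_2$. The divisor
$$x_2y_1=t\,x_1y_2$$
in $Y\times_ZY'$ is the blow-up of $C=\{t=x_2=0\}$ in $Y$, and also of $C'=\{t=y_1=0\}$ in $Y'$. Its class is $\mathcal O_Y(1)+\mathcal O_{Y'}(1)-\det\mathcal V'$. All the formulas now follow from (1) and
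$$E+E'=B,\qquad -K_Y=\mathcal O_Y(2)-\det\mathcal V-K_Z,\qquad \det\mathcal V'=\det\mathcal V-B.$$

(M2) and (M3) hold because blowing up commutes with flat base change. The last claim of (M3) follows from Lemma 1.

(M4) Both sides are the blow-up of the ideal $I_A\mathfrak m_P$. If $\pi$ has type $E_2$ and $D\cdot C=1$, then $A=\pi(C)$ is smooth. ∎

**Lemma 4.** *Let $Y_0$ and $Y=\mathrm{Bl}_FY_0$ be Fano, where $F$ is a fibre of an $E_1$ contraction of $Y_0$. Then every centre $C$ on $Y$ misses the exceptional divisor $G$ over $F$. Hence $C$ is a centre on $Y_0$, and $F$ is a centre on $\mathrm{Bl}_CY_0$.*

*Proof.* By (M4), $G$ is a plane blown up at a point, and its $(-1)$-curve is a fibre of the blow-up of $\tilde A$. So this curve and all rulings of $G$ are unit curves, and each meets another. Apply Lemma 2(a), and then (M3). ∎

**Lemma 5.** *Let $X$ be Fano with $\rho=3$. Let $\ell,\ell'$ be curves and $L,H,H'$ non-zero nef divisors with*
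$$L\cdot\ell=L\cdot\ell'=H\cdot\ell=H'\cdot\ell'=0,\qquad H\cdot\ell'>0,\qquad H'\cdot\ell>0.$$

(a) *If a curve $\Gamma$ has $H\cdot\Gamma=H'\cdot\Gamma=0$, then the extremal rays of $X$ are exactly those of $\ell,\ell',\Gamma$.*

(b) *Suppose $-K_X=H+H'+cL$. Then (a) applies to every curve $\Gamma$, not numerically proportional to $\ell$, with $H\cdot\Gamma=0$ and $-K_X\cdot\Gamma\le c$.*

(c) *Suppose $H,H'$ are fibres of morphisms to $\mathbb P^1$ and $-K_X\cdot H\cdot H'=2$. Then (a) applies, and the third ray is a conic bundle over $\mathbb F_0$ with $\Delta=(8-K_X^2\cdot H,\ 8-K_X^2\cdot H')$.*

*Proof.* (a) The divisors $L,H,H'$ form a basis of $N^1(X)$. The cone on which they are non-negative contains $\mathrm{NE}(X)$, and its edges are spanned by $\ell,\ell',\Gamma$.

(b) Since $\Gamma$ is not proportional to $\ell$, we have $L\cdot\Gamma\ge1$. Hence $c\ge-K_X\cdot\Gamma\ge H'\cdot\Gamma+c$, so $H'\cdot\Gamma=0$.

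(c) Take $\Gamma$ in a fibre of the surjection $X\to\mathbb F_0$. The Stein factorisation $X\to S\to\mathbb F_0$ contracts the ray of $\Gamma$, so $X\to S$ is a conic bundle. Since $2\deg(S/\mathbb F_0)=-K_X\cdot H\cdot H'=2$, we get $S=\mathbb F_0$. The formula for $\Delta$ is in (A). ∎

In (c) the type is $C_1$ if $\Delta\ne0$. It is $C_2$ if some divisor has degree one on the fibres.

We record one special case of (a).

**(∗)** *Suppose $X$ contains $D\cong\mathbb F_0$ with normal bundle $\mathcal O(-1,-1)$. Suppose nef divisors $H,H'$ vanish on opposite rulings of $D$, are non-trivial on $D$, and both vanish on a curve $\Gamma$. Then the rays of $X$ are that of $\Gamma$ and two rays of type* nF.

Indeed, $L=-K_X+D$ is trivial on $D$, hence nef. So Lemmas 5(a) and 1 apply.

## 3. Picard number three

In §§3.1–3.3, $X=\mathrm{Bl}_CY$ with $Y$ Fano of rank two.

### 3.1. $Y$ has an extremal conic bundle and $C$ is not a fibre

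Any two curves in $\mathbb P^2$ meet. So Lemma 2(c) shows that $Y\to\mathbb P^2$ is a $\mathbb P^1$-bundle, and we obtain a link. Put $d=L\cdot C=\deg B$ and $e=H\cdot C$, so that $n=\mu d+2e$. Primes refer to the other end. By (2),
$$n+n'=d^2+6d,\qquad v(Y')=v(Y)+2d^2+12d-4n.$$

**The list of links.** For $Y\ne\mathbb P^2\times\mathbb P^1$, apply Lemma 2 to the second ray of $Y$. It leaves the following possibilities. For $W$, either $C$ is a fibre of the second projection, or we equate the genera of its two plane images.

| $Y$ | $\mu$ | second ray | isolated $(d,e)$ | series | $v(Y')$ on the series |
|---|---|---|---|---|---|
| 2-24 | 1 | $C_1$ | (2,0) | | |
| 2-27 | 1 | $E_1$, $D=2H-L$ | (1,0) | $d=2e$ | $38+4d+2d^2$ |
| 2-31 | 1 | $E_1$, $D=H-L$ | (1,0) | $e=d$ | $46+2d^2$ |
| 2-32 | 2 | $C_2$ | (1,0), (1,2), (2,1) | $e=d$ | $48-4d+2d^2$ |
| 2-35 | 2 | $E_2$, $D=H-L$ | (1,0) | $e=d$ | $56-4d+2d^2$ |
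| | | | | $e=d+1$ | $48-4d+2d^2$ |
| 2-36 | 1 | $E_5$, $D=H-2L$ | | $e=2d$ | $62-8d+2d^2$ |

If $Y'$ is not Fano, then $B$ is rational and $n'=0$, so $(d,n)=(1,7)$ or $(2,16)$. Neither occurs in this table. Hence $Y=\mathbb P^2\times\mathbb P^1$, where $\mu=3$, and $(d,e)=(1,2)$ or $(2,5)$.

If $Y'$ is Fano, then $v(Y')\le62$, and $v(Y')$ determines the class of $Y'$. The inequality bounds $d$ in the six series by $2,2,3,3,3,4$ respectively.

By symmetry, the only remaining case is that both ends are $\mathbb P^2\times\mathbb P^1$. Then $n=n'$ gives $d^2=4e$, while $0<K_X^2\cdot H=9-e$. So $(d,e)=(2,1)$ or $(4,4)$.

These solutions are exactly the rows of Table 1.

**The rays.** For 3-5 and 3-21, apply (∗) to $E'\cong B\times\mathbb P^1$ and the two nef generators of $\mathbb P^2\times\mathbb P^1$.

In all other rows both ends are Fano, and (2) gives
$$-K_X=H+H'+cL,\qquad c=\tfrac12(\mu+\mu'-d).$$
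The fibres $\ell\subset E$ and $\ell'\subset E'$ satisfy the hypotheses of Lemma 5. The class of $X$ in $Y\times_{\mathbb P^2}Y'$ is
$$H+H'+(c+d-3)L.\tag{3}$$

For 3-3 and 3-17, formula (3) is the stated description. Lemma 5(c) then gives the third ray, since $K_X^2\cdot H=9-e$. On 3-17, $L$ has degree one on its fibres.

In every remaining row, one of the moves applies to the second contraction of $Y$:

- (M1) for 3-7, 3-13, 3-16, where the new link is again a row of Table 1;
- (M2) for 3-8, 3-24;
- (M3) for 3-9, 3-12, 3-14, 3-15, 3-19, 3-20, 3-22, 3-26, 3-29;
- (M4) for 3-11, 3-23.

The move produces a new ray on which $H$ vanishes, together with its type and target. When the second contraction maps to $\mathbb P^3$ or $Q$, the target is its blow-up along the image of $C$, a curve of degree $e$ and genus $\binom{d-1}2$. This is the first "further ray" of Table 1. Except for 3-9, 3-14 and 3-19, its length is at most $c$. So Lemma 5(b) shows that there are no other rays.

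In the three exceptional rows, $H=D+aL$ and $H'=D'+a'L$ with $a,a'\in\{1,2\}$. Here $D$ and $D'$ are sections of $X\to\mathbb P^2$, and by (M3) each is contracted to a point by an extremal ray. The section $D$ misses $E$, so it meets $E'$, whereas $D'$ misses $E'$. Thus $D\ne D'$. They belong to distinct rays, so they share no curve and are disjoint. Therefore
$$N=a'H+aD'=aH'+a'D$$
is nef and vanishes on both. The four nef divisors $L,H,N,H'$ cut out a closed cycle of four two-dimensional faces. So there are exactly four rays.

**The descriptions.** Most are read off from $(d,e)$ or $(d,e')$ and the move just used. The rest are as follows.

- For 3-7 and 3-11, formula (3) says that $X\subset Y\times\mathbb P^1$ has an equation $s_0u_0+s_1u_1=0$ with $s_i\in H^0(-\frac12K_Y)$. The local equation in (M1) shows that $C=\{s_0=s_1=0\}$.
- For 3-9, the image of $D'$ in $Y$ is a section containing $C$.
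- For 3-14, projection from $P$ embeds the plane cubic, so $P$ is off its plane.
- For 3-19, $X$ is the blow-up of 2-30, which is a point blow-up of $Q$, at a point off the exceptional plane. A line of $Q$ through both points would have anticanonical degree $3-4<0$ on $X$.

### 3.2. $C$ is a fibre of an extremal conic bundle of $Y$

If the second ray of $Y$ has type $C$, we are in §3.1. If it is birational, its exceptional divisor is positive on $C$, because it is effective and negative on the only other ray. By Lemma 2(b), the type is then $E_2$, so $Y=V_7$. If it has type $D$, then $Y$ is 2-18 or 2-34, since 2-2 would give $v(X)=0$.

By (M2), $X$ is a conic bundle over $\mathbb F_1$. Use Lemma 5 with the nef generators $L,H$ of $Y$ and the pencil $H'=L-E$.

- For 2-34 we get $\mathbb F_1\times\mathbb P^1$, which is 3-28.
- For 2-18 we have $-K_Y=H+2L$ and $L^2\cdot H=2$. By (1), $-K_X\cdot H\cdot H'=2$, $K_X^2\cdot H=6$ and $K_X^2\cdot H'=4$. Lemma 5(c) gives 3-4.
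- For $V_7$, the curve $C$ comes from a line through $P$, and (M4) gives the ray 2-33[1]. Both $H$ and $H'$ are pulled back from 2-33, so Lemma 5(a) gives 3-30.

### 3.3. No blow-down of $X$ has a ray of type $C$

Write $Y=\mathrm{Bl}_AV$, with exceptional divisor $D$. Let $M$ be the ample generator of $\mathrm{Pic}\,V$, and write $-K_V=rM$. By Lemma 2(b), $C$ is a fibre of $D$ or misses $D$.

**Case 1: for some blow-down $Y$, the second ray is birational.** Its divisor $D'$ is positive on the fibres of $D$. It is also positive on curves missing $D$, since its image in $V$ is ample. So $D'\cdot C>0$, and the ray has type $E_2$. Thus $Y$ is 2-30, $A\subset\mathbb P^3$ is a conic, and $D'=M-D$.

If $C$ were a fibre, (M4) would give the blow-down $V_7$, which is excluded. Hence $C$ misses $D$, and $M\cdot C=D'\cdot C=1$. So $C$ is a line, and $X$ is 3-18.

The moves (M3) and (M4) give the rays 2-33[8] and 2-29[1]. There are no others, by Lemma 5(b) applied to
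$$-K_X=(2M-D)+(M-E)+M.$$
The move (M4) also identifies $T_{\rm conic}(j)$ with the blow-up of 2-29 along $j+1$ fibres.

**Case 2: for every blow-down, the second ray has type $D$.** Suppose $C$ is the fibre over $P\in A$. By (B), $A$ is irrational or has $-K_V\cdot A>2$. So $\mathrm{Bl}_PV$ is a blow-down of $X$, by (M4) and Lemma 1. It has an $E_2$ ray, so it is 2-30 or 2-35, and both are excluded.

Thus $C$ misses $D$, and $\mathrm{Bl}_CV$ is a blow-down by (M3). By (B), $H=kM-D$ and $H'=k'M-E$ are fibres of morphisms to $\mathbb P^1$, and
$$-K_X=H+H'+(r-k-k')M.$$
Some curve is contracted by both morphisms, so $r>k+k'$. Up to order, $(V;k,k')$ is therefore $(\mathbb P^3;1,1)$, $(\mathbb P^3;1,2)$ or $(Q;1,1)$. These are 3-25, 3-6 and 3-10.

In each case $-K_X\cdot H\cdot H'=(r-k-k')kk'M^3=2$, so Lemma 5(c) applies. By (1), the pair $(K_X^2\cdot H,\,K_X^2\cdot H')$ is $(8,8)$, $(5,6)$ and $(6,6)$ respectively. On 3-25, $M$ has degree one on the fibres.

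### 3.4. Primitive threefolds

By (C), only the rays remain to be found. For 3-1 and 3-27, apply Lemma 5(c) to the three pencils, for which $K_X^2\cdot H=4$ and $8$ respectively. For 3-31, apply (∗) to the negative section.

For 3-2, the unique member of $|\xi|$ is $(\mathbb P^1)^3$, on which $\xi=(-1,-1,1)$. It meets $X$ in a divisor $D$ of class $(0,1,2)$. So $D=\mathbb P^1\times\Gamma$, where $\Gamma$ is a section of the projection to the last factor plus possibly some fibres. The ample class $-K_X=\xi+(2,1)$ restricts to $(1,0,1)$, so there are no such fibres.

Hence $D\cong\mathbb F_0$, and adjunction gives $D|_D=\mathcal O(-1,-1)$. Thus (∗) applies with the two pencils $H_1,H_2$. From $-K_X=D+2H_1+H_2$ we get $K_X^2\cdot H_1=3$ and $K_X^2\cdot H_2=6$. So $\Delta=(2,5)$.

### 3.5. Conclusion for $\rho=3$

We have found all rays in every case. Together with $v$, they distinguish the 31 classes.

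A conic bundle $X\to\mathbb P^2$ contracts two rays and has no two-dimensional fibre. So both rays have type $E_1$, and they are not the pair of nF rays. Hence the conic bundle is one of the links of §3.1. Reading off the rays, there are none in Table 2, three on 3-13, two on each of 3-7, 3-16 and 3-20, and one on every other class in Table 1.

## 4. Picard number four

By (C), every $X$ with $\rho\ge4$ has a blow-down. We first list the centres $C$ on all $Y$ of rank three. As before, $B$ is the image of $C$ in the base of a $\mathbb P^1$-bundle. A smooth curve of bidegree $(a,b)$ on $\mathbb F_0$ has genus $(a-1)(b-1)$. In a link over such a curve,
$$n+n'=2ab+4a+4b,$$
and $v(Y')\le52$ whenever $n'>0$, by Lemma 1 and §3.

### 4.1. The centres

**3-1, 3-2, 3-4, 3-6, 3-10.** These have an extremal conic bundle over $\mathbb F_0$ with ample $\Delta$, so $C$ is a smooth fibre. On 3-1 it cannot be a fibre of all three. Each of the others has an $E_1$ divisor $D$, and $D\cdot C\le0$ forces $D$ to be pulled back from $\mathbb F_0$. Then $D$ is nef, which is absurd. So there are no centres.

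**3-27.** Either $C$ has tridegree $(0,0,1)$, or all three projections to $\mathbb F_0$ embed it. In the second case, equating genera shows that the tridegree is $(1,1,e)$ or $(e,e,e)$, up to order. For $(1,1,e)$, the link over $B=(1,1)$ has $n'=6-2e\ge0$, so $e\le3$. For $(e,e,e)$ with $e\ge2$, we have $n'=2e^2+2e$ and $v(Y')=48-8e+4e^2\le52$, so $e=2$.

**3-28.** By Lemma 2(b), either $C=\gamma\times\{t\}$, or $C$ misses $\gamma\times\mathbb P^1$. In the second case, (M3) makes $C$ a centre of some bidegree $(d,e)$ on $\mathbb P^2\times\mathbb P^1$. If $d>0$, it embeds in $\mathbb F_1$ with class $dh$ and in $\mathbb F_0$ with bidegree $(d,e)$. Equating genera gives
$$d=1\quad\text{or}\quad d=2e.\tag{4}$$
By Table 1, $(d,e)$ is $(0,1)$, $(1,0)$, $(1,1)$, $(1,2)$ or $(2,1)$.

**The classes in Table 1.** By Lemma 2(c), $C$ is a smooth fibre of $Y\to\mathbb P^2$. Suppose a further ray is birational of length one. By Lemma 2(b), its divisor does not dominate $\mathbb P^2$. It is not nef, so it is one of the two components over the discriminant. By Lemma 1, this happens only for 3-5 and 3-21.

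This leaves 3-19 and the classes 3-3, 3-5, 3-8, 3-17, 3-21, 3-24, 3-26. Each of the latter is the blow-up of $\mathbb P^2\times\mathbb P^1$ along a curve. By (M3) that curve becomes a centre on 3-28, so it satisfies (4). Hence only **3-17, 3-19, 3-21, 3-24 and 3-26** can have centres. For the $\mathbb P^1$-bundles on 3-17 and 3-24, we have $B=(1,1)$ and $B=h$ respectively.

**3-18.** Let $M$ be the class of a plane and $D$ the divisor over the conic. By Lemma 4, $C$ misses the exceptional divisor $M-D$ of the ray 2-29[1]. So $0\le M\cdot C=D\cdot C\le0$. Hence $C$ is a fibre over the line, and $X=T_{\rm conic}(1)$.

**3-25.** Either $C$ is a fibre over one of the two lines, or it misses both exceptional divisors. In the first case $B=(0,1)$ and $X=T_{\rm line}(1)$. In the second, let $d$ be its degree in $\mathbb P^3$. Then $B=(d,d)$, $n=4d$, $n'=2d^2+4d$ and $v(Y')=44+4d^2\le52$. So $d=1$.

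**3-30.** This is $T_\emptyset(1)$. By Lemmas 4 and 2(b), there are two cases. In the first, $C$ is another fibre over $\Lambda$, so $B=\gamma$ and $X=T_\emptyset(2)$. In the second, $C$ misses both divisors exceptional over $\mathbb P^3$. Then (M3) shows that $\mathrm{Bl}_CV_7$ lies in Table 1 and has a centre, so it is 3-26 or 3-19. Thus $C$ is a line or a conic, $B=h$ or $2h$, and $X=T_C(1)$.

**3-31.** By Lemma 2(b), $C$ misses the negative section $D$, so it is not a fibre. Let $B=(a,b)$. Since $-K_Y=2D+(3,3)$, we have
$$n=3(a+b),\qquad n'=2ab+a+b,\qquad v(Y')=48+4(a-1)(b-1)\le52.$$
So $B=(2,2)$ or $B=(1,b)$. In the second case $Y'$ is 3-27 or 3-28, where rational centres have anticanonical degree at most $10$. Thus $3b+1\le10$, and $b\le3$.

Computing $v(X)$ by (1), these centres are exactly the entries in the third column of Table 3.

### 4.2. Each row of Table 3 is one class

We show that a threefold with one blow-down in a row has all the blow-downs and links of that row.

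Apply (M1) to each centre just found, for each $\mathbb P^1$-bundle of which it is not a fibre. For
$$B=(0,1),\ (1,1),\ (1,2),\ (1,3),\ (2,2),\ h,\ 2h,\ \gamma,$$
formula (2) gives $n+n'=4,10,16,22,24,7,16,1$ respectively. The other end is non-Fano if $n'=0$. Otherwise it is a centre from §4.1 with known $v(X)$, $n'$ and $B$.

These data identify it, except for the choice between 3-27 and 3-28 when both ends have degree $48$ and $B=(0,1)$ or $(1,2)$. Modulo $2$, the canonical class is zero on 3-27 and is the pull-back of a ruling of $\mathbb F_0$ on 3-28. Since $K_Y+K_{Y'}+B$ is even by (2), the two ends are then of different classes. This gives every link of Table 3, starting from either Fano end.

Next, (M3) exchanges the order of two disjoint blow-ups. As seen in §4.1, it gives the following equivalences:

- 21[2] ⇔ 28[7] and 26[2] ⇔ 28[3], over $\mathbb P^2\times\mathbb P^1$;
- 19[2] ⇔ 30[8], over $V_7$;
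- 18[1] ⇔ 30[8], over 2-33.

Together with the links, these connect all the entries in each row.

The descriptions follow from §4.1, with two additions. For 4-1, (M1) embeds $X$ in $Y\times_{\mathbb F_0}Y'=(\mathbb P^1)^4$ with class $(1,1,1,1)$. For 4-2, the negative section of $Y'$ misses $C'$, so its transform in $Y$ is a section containing $C$.

### 4.3. Different rows are different classes

Only 4-4 and 4-5 have the same degree. We separate them by the determinant of the form $-K_X\cdot M\cdot M'$ on $\mathrm{Pic}\,X$, a standard invariant (see, for example, [Ga]).

Both are blow-ups of a rank-two threefold $Z$ along two disjoint rational curves. Let $G$ be the Gram matrix of $Z$ in the basis $L,H$, and let $u_1,u_2$ be the bidegrees of the curves. By (1), the determinant is $4\det\bigl(G+\frac12u_1u_1^{T}+\frac12u_2u_2^{T}\bigr)$.

- For 4-4, $Z=V_7$, $G=\left(\begin{smallmatrix}2&4\\4&4\end{smallmatrix}\right)$, and the bidegrees are $(0,1),(2,2)$. The determinant is $-40$.
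- For 4-5, $Z=\mathbb P^2\times\mathbb P^1$, $G=\left(\begin{smallmatrix}2&3\\3&0\end{smallmatrix}\right)$, and the bidegrees are $(0,1),(1,2)$. The determinant is $-39$.

This proves Table 3.

## 5. Picard number at least five

Let $C$ be a centre on $Y$ with $\rho(Y)\ge4$, and let $X=\mathrm{Bl}_CY$.

**Products.** Let $Y=S_d\times\mathbb P^1$ with $d\le7$. The $(-1)$-curves generate $\mathrm{NE}(S_d)$. So every curve on $S_d$ meets a $(-1)$-curve different from itself. If $C$ were not a fibre of $Y\to S_d$, it would therefore meet another unit curve, contradicting Lemma 2(a). Hence $X=S_{d-1}\times\mathbb P^1$.

Conversely, the Mori cone of such a product is the sum of the cones of its factors. So all its blow-downs are of the form $S_d\times\mathbb P^1$.

**Rank four, with a link over $\mathbb F_0$ and $B$ ample.** Here $C$ must be a smooth fibre of the link. On 4-1 there are three such links, and $C$ cannot be a fibre of all of them. On 4-2, 4-3, 4-5, 4-6, 4-7, 4-8 and 4-13, some such link has a Fano end other than 3-27. By (M3), a fibre over $\mathbb F_0$ would be a centre on that end. By §4.1, this happens only on 3-27. So none of these classes has a centre.

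**The classes 4-4, 4-9, 4-11, 4-12.** These have the form $Y=\mathrm{Bl}_FY_0$ of Lemma 4, with $Y_0$ of class 3-18, 3-25, 3-28, 3-30 respectively. So $C$ is a centre on $Y_0$. The blow-down $Y_1=\mathrm{Bl}_CY_0$ of $X$ has the unit curve $F$ as a centre, so it also belongs to one of these four classes. No curve of anticanonical degree $2$ on $Y_0$ meets both $F$ and $C$, since its strict transform would have degree at most $0$.

Suppose both $Y$ and $Y_1$ are among 4-11 and 4-12. Then $F$ and $C$ both lie over $\gamma\subset\mathbb F_1$, and a fibre of $Y_0\to\mathbb F_1$ meets both, which is impossible. After exchanging $Y$ and $Y_1$ if necessary, we may therefore assume that $Y$ is 4-4 or 4-9.

- If $Y$ is 4-4, then $C$ is a centre on 3-18, hence another fibre over $\Lambda$. So $X=T_{\rm conic}(2)$ and $v(X)=28$.
- If $Y$ is 4-9, then $C$ is a fibre over one of the two lines, because $Y_1$ is not 4-6. It lies over the same line as $F$. Otherwise the line joining their images would give a curve of degree $2$ on $Y_0$ meeting both. So $X=T_{\rm line}(2)$ and $v(X)=36$.

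We now find the blow-downs. By Lemma 1, $T_A(2)$ blows down to $T_A(1)$ and to $T_\emptyset(2)$, which is 4-12. On $T_{\rm line}(2)$, the curves $F$ and $C$ lie over disjoint rulings of $\mathbb F_0$. The link 25–28 along $F$ therefore carries $C$ to a unit curve on 3-28, disjoint from the new centre. By (M3), this gives the blow-down 4-11.

There are no others. A blow-up of 4-4 has degree $28$, and a blow-up of 4-9 has degree $36$. If $Y$ is 4-11, the argument above forces $Y_1$ to be 4-9, so the degree is again $36$. Neither threefold is a product, since each has a blow-down other than 4-10.

**The induction stops.** Suppose $Y=T_A(2)$, with $A$ a line or a conic, has a centre. By Lemma 4 it is a centre on $T_A(1)$, hence a third fibre over $\Lambda$. But $T_A(3)$ is not Fano. Indeed, in the divisor $\Lambda\times\mathbb P^1$ over $\Lambda$, the curves $\Lambda\times\{t\}$ have anticanonical degree $3-j$ on $T_A(j)$.

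So every Fano threefold with $\rho\ge6$ is a product $S_d\times\mathbb P^1$. This proves Table 4 and completes the proof of the Theorem. ∎

## References

- [AT] M. Asai and H. Tanaka, *Fano threefolds in positive characteristic III*, arXiv:2308.08124.
- [Ga] S. Galkin, *Small toric degenerations of Fano threefolds*, arXiv:1809.02705.
- [KT] T. Kawakami and H. Tanaka, *Liftability and vanishing theorems for Fano threefolds in positive characteristic I, II*, arXiv:2503.10236 and arXiv:2404.04764.
- [Ko] J. Kollár, *Extremal rays on smooth threefolds*, Ann. Sci. École Norm. Sup. 24 (1991), 339–361.
- [Mar] M. Maruyama, *Elementary transformations in the theory of algebraic vector bundles*, Lecture Notes in Math. 961 (1982).
- [Mat] K. Matsuki, *Weyl groups and birational transformations among minimal models*, Mem. Amer. Math. Soc. 116 (1995); addendum and erratum, arXiv:2401.13431.
- [Mo] S. Mori, *Threefolds whose canonical bundles are not numerically effective*, Ann. of Math. 116 (1982), 133–176.
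- [MM] S. Mori and S. Mukai, *Classification of Fano 3-folds with $B_2\ge2$*, Manuscripta Math. 36 (1981), 147–162, and erratum, 110 (2003), 407; *On Fano 3-folds with $B_2\ge2$*, Adv. Stud. Pure Math. 1 (1983), 101–129; *Classification of Fano 3-folds with $B_2\ge2$, I*, in Algebraic and Topological Theories, Kinokuniya (1986), 496–545.
- [T1] H. Tanaka, *Fano threefolds in positive characteristic I*, arXiv:2308.08121.
- [T2] H. Tanaka, *Fano threefolds in positive characteristic II*, arXiv:2308.08122.
- [T4] H. Tanaka, *Fano threefolds in positive characteristic IV*, arXiv:2308.08127.
- [T5] H. Tanaka, *105 families of Fano threefolds in positive characteristic*, arXiv:2609.27942.
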